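\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\P{\mathcal P}
\def\e{\varepsilon}
\def\one{\mathbf 1}
\def\Swiech{\'Swi\k{e}ch}
\usepackage[T1]{fontenc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the weak Harnack inequality for fully nonlinear parabolic equations with unbounded ingredients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the weak Harnack inequality of Koike, \Swiech\ and Tateyama for $L^p$-viscosity supersolutions of uniformly parabolic equations with drift in $L^q$, $q>n+2$, and inhomogeneous term in $L^p$. The whole range of exponents is covered. A single explicit barrier is used, and the covering lemma is replaced by Fubini's theorem for a kernel built from the distance to a sublevel set. The exponent of integrability obtained does not depend on the size of the drift.

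\medskip\noindent
\emph{Keywords:} weak Harnack inequality, $L^p$-viscosity solutions, fully nonlinear parabolic equations, unbounded coefficients.

\noindent
\emph{MSC:} 35B65, 35D40, 35K10, 35K55.
\end{abstract}

\section{Introduction}

The weak Harnack inequality for equations in non-divergence form originates in the work of Krylov and Safonov \cite{KrS}. It was carried over to viscosity solutions by Caffarelli \cite{Caf} in the elliptic case and by L.~Wang \cite{W} in the parabolic case; an account of the latter is given in \cite{IS}. Equations with measurable terms call for the $L^p$-viscosity solutions of \cite{CCKS,CKS}. For an unbounded coefficient of the gradient, Koike and \Swiech\ obtained the Aleksandrov--Bakelman--Pucci (ABP) maximum principle in \cite{KS2} and the elliptic weak Harnack inequality in \cite{KS3}. Harnack inequalities for linear parabolic equations with singular drift can be found in \cite{Ch,Kr}.

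The subject of this note is the main theorem of Koike, \Swiech\ and Tateyama \cite[Theorem 3.4]{KST}. It states that nonnegative $L^p$-viscosity supersolutions of
\begin{equation}\label{eq}
u_t+\P^+(D^2u)+\mu|Du|+f=0,
\end{equation}
with $\mu\in L^q$ and $f\in L^p$, satisfy the weak Harnack inequality. Their proof has two rounds. The first assumes that $\mu$ is small and uses a Calder\'on--Zygmund decomposition with stacked cubes, on a shrinking sequence of domains. In the second, a barrier is produced by solving an equation with drift $\mu$, which requires the global estimates of \cite{DKL}. The first round shows that this barrier is positive, and the decomposition is then repeated.

Other routes are known when the ingredients are bounded. Y.~Wang \cite{YW}, following Savin \cite{Sa}, estimates contact sets inside a backward paraboloid by means of a Vitali lemma for parabolic balls. Sen \cite{Sen}, following Mooney \cite{Mo}, has recently dispensed with covering lemmas. He works with envelopes of paraboloids, the parabolic Alexandrov theorem and the area formula, and controls a boundary layer by a barrier and a dichotomy. Both proofs pass through inf-convolutions and pointwise use of the equation, which are not directly available for unbounded $\mu$ and $f$. They also give information on second derivatives, which we do not pursue.

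Our proof uses neither a covering lemma nor contact sets. Let $\Pi$ be a small backward paraboloid whose vertex lies in $\{u\le m\}$. From a point $z\in\Pi$ with $u(z)>m$, we follow a parabolic arc towards the vertex and stop just before it comes close to $\{u\le m\}$. One explicit barrier then shows that $\{m<u\le Mm\}$ fills a fixed portion of a Whitney region of $\{u>m\}$ near $z$. Integration in $z$ gives
\begin{equation}\label{key}
|\{u>m\}\cap\Pi|\le A\,|\{m<u\le Mm\}\cap\Pi|.
\end{equation}
The same set $\Pi$ appears on both sides, so geometric decay follows at once, with no boundary layer to control. The size of $\mu$ determines only the size of $\Pi$, and a chain of balls finishes the proof.

Several ingredients are borrowed. The barrier is of the type used in \cite{KrS}. Lemma \ref{lem:abp} is a special case of the maximum principle of \cite{KS2}, and we prove it by a variant of the iterated comparison function method of that paper. Inequalities of the form \eqref{key} come from \cite{Sa}, and the use of a backward paraboloid comes from \cite{YW}, which is the closest precursor of our geometric argument. The arcs are the parabolic trajectories that Niebel and Zacher \cite{NZ} used for equations in divergence form. Integrating a power of the distance function is a classical device, familiar from the Marcinkiewicz integral \cite[Chapter I]{St}. What appears to be new is the resulting derivation of \eqref{key}.

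Section 2 contains the definitions, the two results that we quote, and a comparison lemma. The weak Harnack inequality is proved in Section 3. Section 4 treats the endpoint $p=\infty$ and comments on the quoted results. No result proved in \cite{KST} is used.

\section{Preliminaries}

Fix $n\ge1$ and $0<\lambda\le\Lambda$. For a symmetric $n\times n$ matrix $X$, let
\[
\P^+(X):=\max\{-\mathrm{Tr}(AX)\mid \lambda I\le A\le\Lambda I\}.
\]
The operator
\[
L\phi:=\phi_t+\P^+(D^2\phi)+\mu|D\phi|,\qquad\mu\ge0,
\]
is subadditive and positively homogeneous. Points of $\R^{n+1}$ are written $z=(x,t)$, and $B_r$ is the open ball of radius $r$ about $0$ in $\R^n$. A ball of radius $r$ for the parabolic metric
\[
d((x,t),(y,s)):=\sqrt{|x-y|^2+|t-s|}
\]
has measure $\omega r^{n+2}$, where $\omega=\omega(n)$. For a cylinder $U=\Omega\times(t_1,t_2]$ we put $\partial_pU:=\overline U\setminus U$. The space $W^{2,1}_p$ consists of the functions $\phi$ with $\phi,\phi_t,D\phi,D^2\phi\in L^p$.

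As in \cite{KST}, the exponents satisfy
\begin{equation}\label{pq}
q>n+2,\qquad p_1<p\le q.
\end{equation}
Here $p_1=p_1(n,\Lambda/\lambda)\in[\frac{n+2}2,n+1)$ is the usual threshold of the $L^p$-theory, above which Proposition \ref{prop:cks} below holds. We allow $q=\infty$. Until Section 4 we take $p<\infty$. A constant is called \emph{universal} if it depends only on $n,\lambda,\Lambda,p,q$, and $C$ denotes various universal constants.

\begin{dfn}\label{dfn}
Let $Q_r(z):=z+(-r,r)^n\times(-r^2,0]$. A function $u\in C(U)$ is an $L^p$-viscosity supersolution of \eqref{eq} in a cylinder $U$ if
\[
\lim_{\e\to0}\ \esssup_{Q_\e(z)}\,(L\phi+f)\ge0
\]
whenever $\phi\in W^{2,1}_{p,\mathrm{loc}}(U)$ and the minimum of $u-\phi$ over some $Q_r(z)\subset U$ is attained at $z$.
\end{dfn}

It is enough that $\phi$ be of class $W^{2,1}_p$ in a neighbourhood of $z$, since it can be multiplied by a cut-off function.

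We quote two results, both on the fixed cylinders
\[
V:=B_3\times(-1,5)\subset V_1:=B_4\times(-2,6].
\]
The first concerns the extremal equation without drift.

\begin{prop}[{\cite[Theorem 2.8]{CKS}}]\label{prop:cks}
Let $p_1<p<\infty$. For every nonnegative $h\in L^p(V_1)$ there is $w\in C(\overline V_1)\cap W^{2,1}_{p,\mathrm{loc}}(V_1)$ such that
\[
w_t+\P^+(D^2w)=-h\quad\text{a.e. in }V_1,\qquad w\le0,
\]
and $\|w\|_{L^\infty(V_1)}+\|w\|_{W^{2,1}_p(V)}\le C\|h\|_{L^p(V_1)}$.
\end{prop}

The second is the Sobolev imbedding \cite[Chapter II, Lemma 3.3]{LSU}: $\|Dw\|_{L^\ell(V)}\le C\|w\|_{W^{2,1}_p(V)}$ if $p\le\ell\le\infty$ and $\frac1p-\frac1\ell<\frac1{n+2}$. Taking $\frac1\ell=\frac1p-\frac1q$ and using H\"older's inequality, we get
\begin{equation}\label{sob}
\|\mu|Dw|\|_{L^p(V)}\le C\|\mu\|_{L^q(V)}\|w\|_{W^{2,1}_p(V)}.
\end{equation}

\begin{lem}\label{lem:abp}
There is a universal $\kappa_0>0$ with the following property. Let $U=B_2\times(0,\tau]$ with $0<\tau\le4$, let $f\in L^p(U)$, and assume $\|\mu\|_{L^q(U)}\le\kappa_0$. Let $u$ be an $L^p$-viscosity supersolution of \eqref{eq} in a cylinder containing $\overline U$. If $\phi\in W^{2,1}_\infty(V)$ and $\phi\le u$ on $\partial_pU$, then
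\[
\sup_U(\phi-u)\le C\|(L\phi+f)^+\|_{L^p(U\cap\{u<\phi\})}.
\]
\end{lem}

\begin{proof}
Let $h_0:=(L\phi+f)^+$ on $U\cap\{u<\phi\}$ and $h_0:=0$ elsewhere. Given $h_j$, let $w_j$ be the function provided by Proposition \ref{prop:cks}, and put $h_{j+1}:=\mu|Dw_j|\one_U$. By \eqref{sob}, $\|h_{j+1}\|_{L^p}\le\frac12\|h_j\|_{L^p}$ if $\kappa_0$ is small. Hence $w:=\sum_{j\ge0}w_j$ converges in $C(\overline V)$ and in $W^{2,1}_p(V)$, and
\[
-C\|h_0\|_{L^p}\le w\le0.
\]
Since $Lw_j=h_{j+1}-h_j$ in $U$, subadditivity gives $L(w_0+\dots+w_j)\le h_{j+1}-h_0$. Passing to the limit in $L^p$, we find $Lw\le-h_0$ a.e.\ in $U$.

It suffices to show that $u\ge\phi+w$ in $U$. If this fails, put $\Phi:=\phi+w-\eta t$ with $\eta>0$ so small that $u-\Phi$ has a negative minimum over $\overline U$, say at $z$. Then $u(z)<\Phi(z)\le\phi(z)$. Thus $z\notin\partial_pU$, and $u<\phi$ in some $Q_r(z)\subset U$. Almost everywhere in that cylinder,
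\[
L\Phi+f\le L\phi+f-h_0-\eta\le-\eta,
\]
which contradicts Definition \ref{dfn}.
\end{proof}

\section{The weak Harnack inequality}

We use the cubes of \cite{KST}:
\begin{gather*}
Q:=(-10,10)^n\times(0,10],\\
J_1:=(-1,1)^n\times(0,\tfrac12],\qquad J_2:=(-1,1)^n\times(9,10].
\end{gather*}
Throughout this section \eqref{pq} holds, and $f\in L^p(Q)$ and $\mu\in L^q(Q)$ are nonnegative.

\subsection{An estimate in small paraboloids}

Let $\kappa>0$ be the universal constant to be chosen in Lemma \ref{lem:meas}. Since $q>n+2$, we can fix $r_0\in(0,1]$ with
\begin{equation}\label{r0}
r_0^{1-\frac{n+2}q}\|\mu\|_{L^q(Q)}\le\kappa.
\end{equation}
For $z_0=(x_0,t_0)$, define the truncated backward paraboloid
\[
\Pi(z_0):=\{(x,t)\mid |x-x_0|^2<t_0-t<r_0^2,\ t>0\}.
\]
In this subsection $u$ is an $L^p$-viscosity supersolution of \eqref{eq} in $Q$ such that
\begin{equation}\label{norm}
u>\|f\|_{L^p(Q)}\quad\text{in }Q.
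\end{equation}
This will be arranged later by adding a constant.

\begin{thm}\label{thm:loc}
There are universal constants $\e_0,C_1>0$ such that
\[
\int_{\Pi(z_0)}u^{\e_0}\,dxdt\le C_1u(z_0)^{\e_0}
\qquad\text{for all }z_0\in[-2,2]^n\times(0,10].
\]
\end{thm}

The equation enters the proof only through the next lemma. For $a\in\R^{n+1}$ and $r>0$, let
\[
T_r(a):=a+\{(x,t)\mid |x|^2<t<r^2/128\}.
\]
Every point of $T_r(a)$ is later than $a$ and at parabolic distance less than $r/8$ from $a$.

\begin{lem}\label{lem:meas}
There are universal constants $\kappa,\theta>0$ and $M>1$ for which the following holds under \eqref{r0} and \eqref{norm}. Let $0<r\le r_0$ and $\zeta=a+(y,\tau)$, where
\begin{equation}\label{pos}
|y|^2+\tfrac12r^2\le\tau\le4r^2
\qquad\text{and}\qquad a+\overline B_{2r}\times[0,\tau]\subset Q.
\end{equation}
Then $|\{u\le Mu(\zeta)\}\cap T_r(a)|\ge\theta r^{n+2}$.
\end{lem}

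\begin{proof}
Replace $u$ by $u(a+(rx,r^2t))/u(\zeta)$. This multiplies the norm of $\mu$ by $r^{1-(n+2)/q}$ and that of $f$ by $r^{2-(n+2)/p}/u(\zeta)$. By \eqref{r0} and \eqref{norm}, we may therefore assume that $a=0$, $r=1$, $u(\zeta)=1$ and
\[
\|\mu\|_{L^q(U)}\le\kappa,\qquad\|f\|_{L^p(U)}\le1,\qquad\text{where }U:=B_2\times(0,\tau].
\]
Write $T:=T_1(0)\subset U$. Our barrier is
\[
\varphi:=e^{-kt}(\psi^+)^2\in W^{2,1}_\infty(V),\qquad\psi:=t-|x|^2,
\]
with $k:=4b^2/\lambda$ and $b:=2+4n\Lambda+8\lambda$. On $\{\psi>0\}$ we have $D^2(\psi^2)=8x\otimes x-4\psi I$ and $|x|^2=t-\psi$, so that
\begin{align*}
e^{kt}\big(\varphi_t+\P^+(D^2\varphi)\big)
&\le-k\psi^2+2\psi+4n\Lambda\psi-8\lambda|x|^2\\
&=-k\psi^2+b\psi-8\lambda t\ \le\ \frac{\lambda}{16}-8\lambda t.
\end{align*}
The last expression is nonpositive for $t\ge1/128$. Since $|D\varphi|\le32$ in $U$, it follows that
\[
L\varphi\le\lambda\one_T+32\mu\quad\text{a.e. in }U.
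\]
Moreover, $\varphi=0$ on $\partial_pU$, $\varphi\le1$ in $T$, and $\varphi(\zeta)\ge c:=e^{-4k}/4$ by \eqref{pos}.

Let $\kappa\le\kappa_0$ and apply Lemma \ref{lem:abp} with $\phi=M\varphi$. As $p\le q$, we obtain
\[
cM-1\le C\big(M|\{u\le M\}\cap T|^{1/p}+M\kappa+1\big).
\]
Divide by $M$, and choose $\kappa$ small and $M$ large so that $C\kappa+(C+1)/M\le c/2$. The assertion follows with $\theta=(c/2C)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Translate the coordinates so that $z_0=0$, and write $\Pi:=\Pi(z_0)$. For $m\ge u(z_0)$, set
\begin{gather*}
E:=\{u>m\}\cap\Pi,\qquad S:=\{m<u\le Mm\}\cap\Pi,\\
F:=(\Pi\setminus E)\cup\{z_0\},\qquad d_F(\xi):=\inf_{\zeta\in F}d(\xi,\zeta).
\end{gather*}
Since $u$ is continuous and $u\le m$ on $F$, we have $d_F>0$ on $E$. We claim that
\begin{equation}\label{claim}
\int_S\frac{\one_{\{d(z,\xi)<16\,d_F(\xi)\}}}{d_F(\xi)^{n+2}}\,d\xi\ \ge\ 3^{-n-2}\theta
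\qquad\text{for every }z\in E.
\end{equation}

The theorem follows quickly from this claim. For each $\xi\in S$, the integral of the integrand over $z\in\R^{n+1}$ equals $16^{n+2}\omega$. Integrating \eqref{claim} over $E$ and using Fubini's theorem, we get $|E|\le A|S|$ with $A:=1+48^{n+2}\omega/\theta$. This is \eqref{key}. With $\sigma:=1-A^{-1}\in(0,1)$, it reads
\[
|\{u>Mm\}\cap\Pi|\le\sigma\,|\{u>m\}\cap\Pi|.
\]
Hence $|\{u>M^ju(z_0)\}\cap\Pi|\le\sigma^j|\Pi|$ for all $j\ge0$. Choose $\e_0>0$ with $M^{\e_0}\sigma<1$. Then
\[
\int_\Pi u^{\e_0}\,dxdt\le u(z_0)^{\e_0}|\Pi|\Big(1+\sum_{j\ge0}M^{(j+1)\e_0}\sigma^j\Big)\le C_1u(z_0)^{\e_0}.
\]

To prove \eqref{claim}, let $z=(x,-\rho^2)\in E$, so that $|x|<\rho<r_0$. Join $z$ to $z_0$ by the arc
\[
\gamma(s):=\big((1-s)x,\,-(1-s^2)\rho^2\big),\qquad0\le s\le1.
\]
Let $s$ be the largest of the numbers $\frac12,\frac14,\frac18,\dots$ for which $d_F(\gamma(s))\ge s\rho/4$. It exists because $d_F(\gamma(0))>0$. Put $r:=s\rho$ and $a:=\gamma(s)$. Then
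\[
d_F(a)\ge r/4\qquad\text{and}\qquad d_F(\gamma(2s))<r/2.
\]
The second inequality holds by maximality if $s<\frac12$, and because $\gamma(1)=z_0\in F$ if $s=\frac12$.

Pick $\zeta\in F$ with $d(\zeta,\gamma(2s))<r/2$. Since $\gamma(2s)-a=(-sx,3r^2)$ and $|sx|<r$, we have $\zeta=a+(y,\tau)$ with
\[
|y|<\tfrac32r,\qquad\tfrac{11}4r^2<\tau<\tfrac{13}4r^2.
\]
This gives the first condition in \eqref{pos}. The second holds as well: the cylinder lies between the times of $z$ and $z_0$, and its points are within spatial distance $\rho+2r<2$ of $z_0$. As $u(\zeta)\le m$, Lemma \ref{lem:meas} yields
\begin{equation}\label{dens}
|\{u\le Mm\}\cap T_r(a)|\ge\theta r^{n+2}.
\end{equation}

Now let $\xi=(x',t')\in T_r(a)$. It is later than $z$, and since $s\le\frac12$,
\[
|x'|^2<(1-\tfrac78s)^2\rho^2\le(1-\tfrac78s)\rho^2\le(1-\tfrac{129}{128}s^2)\rho^2<-t'.
\]
Thus $\xi\in\Pi$. From $d(\xi,a)<r/8$, $d_F(a)\ge r/4$, $d(a,\zeta)<\frac52r$ and $d(z,a)<\sqrt2\,r$, the triangle inequality gives
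\begin{equation}\label{whit}
r/8<d_F(\xi)<3r,\qquad d(z,\xi)<2r<16\,d_F(\xi).
\end{equation}
In particular $\xi\notin F$, so $T_r(a)\subset E$, and the set in \eqref{dens} is contained in $S$. By \eqref{whit}, the integrand in \eqref{claim} is at least $(3r)^{-n-2}$ on that set. This proves \eqref{claim}.
\end{proof}

\subsection{The estimate in the full cube}

The following is \cite[Theorem 3.4]{KST}, with the addition that $\e_0$ does not depend on $\mu$.

\begin{thm}\label{thm:main}
Assume \eqref{pq}, and let $f\in L^p(Q)$ and $\mu\in L^q(Q)$ be nonnegative. There are $\e_0=\e_0(n,\lambda,\Lambda,p,q)>0$ and $C_0=C_0(n,\lambda,\Lambda,p,q,\|\mu\|_{L^q(Q)})>0$ such that every nonnegative $L^p$-viscosity supersolution $u$ of \eqref{eq} in $Q$ satisfies
\[
\Big(\int_{J_1}u^{\e_0}\,dxdt\Big)^{1/\e_0}\le C_0\Big(\inf_{J_2}u+\|f\|_{L^p(Q)}\Big).
\]
\end{thm}

\begin{rem}
The constant $C_0$ depends on $\mu$ only through the choice of $r_0$ in \eqref{r0}. Hence one constant serves for all $\mu$ whose norms lie below a given bound.
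\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\eta>0$, the function $v:=u+\|f\|_{L^p(Q)}+\eta$ is a supersolution satisfying \eqref{norm}. Let $N$ be the least integer with $N\ge12n/r_0^2$. Given $z_0\in J_2$ and $z_*\in J_1$, put $G_0:=\{z_0\}$. For $1\le j\le N$, let $G_j$ be the part in $\{t>0\}$ of the open Euclidean ball with radius $1/N$ and centre $z_0+\frac jN(z_*-z_0)$. These sets lie in $[-2,2]^n\times(0,10]$, and $|G_j|\ge c(n)N^{-n-1}$ for $j\ge1$.

The times of $z_0$ and $z_*$ differ by more than $8$ and less than $10$. So for $(x,t)\in G_j$ and $(x',t')\in G_{j+1}$,
\[
|x-x'|^2\le\frac{(2\sqrt n+2)^2}{N^2}\le\frac6N<t-t'<\frac{12}N\le r_0^2.
\]
That is, $G_{j+1}\subset\Pi(z)$ for every $z\in G_j$. Theorem \ref{thm:loc} therefore gives
\[
|G_{j+1}|\inf_{G_{j+1}}v^{\e_0}\le\int_{G_{j+1}}v^{\e_0}\,dxdt\le C_1\inf_{G_j}v^{\e_0}
\qquad(0\le j<N).
\]
Iterating, we obtain $\int_{G_N}v^{\e_0}\,dxdt\le C_2v(z_0)^{\e_0}$, where $C_2$ depends only on $n$, $N$ and $C_1$. The cube $J_1$ is contained in the union of the sets $G_N$ for finitely many centres $z_*\in J_1$, whose number depends only on $n$ and $N$. Summing over them, we get
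\[
\Big(\int_{J_1}u^{\e_0}\,dxdt\Big)^{1/\e_0}\le C_0\big(u(z_0)+\|f\|_{L^p(Q)}+\eta\big).
\]
Let $\eta\to0$ and take the infimum over $z_0\in J_2$.
\end{proof}

\section{Remarks}

\subsection{The case $p=q=\infty$}

Theorem \ref{thm:main} remains true at this endpoint, by a standard mollification argument. Replace $\mu$ and $f$ by the constants $\|\mu\|_{L^\infty(Q)}$ and $\|f\|_{L^\infty(Q)}$. Then $u$ is still an $L^\infty$-viscosity supersolution. It suffices to show that it is also an $L^{n+2}$-viscosity supersolution, for then the theorem applies with $p=n+2$ and $q=\infty$.

Suppose not. Then there are $\phi\in W^{2,1}_{n+2,\mathrm{loc}}(Q)$, $\eta>0$ and $z=(x_1,t_1)$ such that $u-\phi$ attains its minimum over some $Q_r(z)$ at $z$, and $L\phi+f\le-2\eta$ a.e.\ there. After subtracting $|x-x_1|^4+(t-t_1)^2$ from $\phi$ and decreasing $r$, the minimum is strict and $L\phi+f\le-\eta$.

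Let $\phi_\delta$ be a mollification of $\phi$ that averages only over earlier times. The operator $L$ is now convex with constant coefficients, so Jensen's inequality gives $L\phi_\delta+f\le-\eta$ in $Q_{r/2}(z)$ for small $\delta$. Since $\phi_\delta\to\phi$ uniformly on $\overline{Q_{r/2}(z)}$, the minimum of $u-\phi_\delta$ over this set is attained in $Q_{r/2}(z)$ for small $\delta$. As $\phi_\delta$ is smooth, this contradicts Definition \ref{dfn} with $p=\infty$.

\subsection{The role of Proposition \ref{prop:cks}}

Proposition \ref{prop:cks} rests on the regularity theory for Pucci's equation without drift. It fixes the threshold $p_1$ in the statement of the theorem, and it is an input of \cite{KST} as well. Here it serves only to prove the maximum principle of Lemma \ref{lem:abp} for $L^p$-viscosity supersolutions.

If $u$ is a classical supersolution and $p=n+1$, that lemma follows instead from the Krylov--Tso maximum principle \cite{Tso}, applied to $\phi-u$. In that case Section 3 proves the weak Harnack inequality of Krylov and Safonov from the maximum principle alone, without appeal to any earlier Harnack or regularity estimate.

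\end{document}
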